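\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Log-concavity and uniqueness up to the second eigenvalue for semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Dirichlet problem for $\Delta u+(\lambda_1+\eps)u=\delta g(x,u,\nabla u)$. Hamel and Nadirashvili proved that its positive solutions are log-concave if $\eps$ and $\delta$ are small and comparable and the domain is smooth and strictly convex. For a class of nonlinearities containing all powers $u^r$, $0\le r<1$, we prove log-concavity in every bounded convex domain, for every $\delta>0$ and every $0<\eps<\lambda_2-\lambda_1$. We also answer their question on uniqueness: it holds for all admissible $g$ in this range, and fails for some $g$ at every other $\eps>0$. For general regular $g$ and small $\eps$ of either sign, we remove the strict convexity of the domain. Counterexamples show that some regularity of both $g$ and the boundary is then needed.
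\end{abstract}

\section{Introduction and main results}

The subject of this paper is the shape and the number of the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\Delta u+(\lambda_1+\eps)u&=&\delta\,g(x,u,\nabla u)&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge1$, is a bounded Lipschitz domain of diameter $D$, for instance any bounded convex domain. The Dirichlet eigenvalues of $-\Delta$ are $\lambda_1<\lambda_2\le\cdots$, and $(\varphi_k)$ is an $L^2$-orthonormal basis of eigenfunctions with $\varphi_1>0$. We write $\lambda:=\lambda_1+\eps$, and $\alpha$ denotes any number in $(0,1)$. As in~\cite{HN}, we always assume that $g:\overline\Omega\times[0,+\infty)\times\R^N\to\R$ satisfies
\begin{equation}\label{g1}
\left\{\begin{array}{l}
g\text{ is H\"older continuous on bounded sets},\\
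g(x,s,p)\text{ is non-decreasing in $s$, and positive for }s>0,\\
g(x,s,p)/s\to+\infty\text{ as }s\to0^+,\text{ uniformly in }(x,p),\\
g(x,s,p)/s\to0\text{ as }s\to+\infty,\text{ uniformly in }(x,p).
\end{array}\right.
\end{equation}
Solutions are taken in $H^1_0(\Omega)$. By elliptic regularity they belong to $C^2(\Omega)\cap C(\overline\Omega)$. We will often add the condition
\begin{equation}\label{g2}
g=g(x,s),\quad\text{and $s\mapsto g(x,s)/s$ is strictly decreasing for each $x\in\Omega$.}
\end{equation}

Hamel and Nadirashvili~\cite[Theorem~1.1]{HN} studied~\eqref{eq} in $C^{1,1}$ domains. They proved existence when $\eps,\delta<0$. Their other results concern the regime
\begin{equation}\label{comp}
A^{-1}|\eps|\le|\delta|\le A|\eps|,
\end{equation}
with $\eps\delta>0$ and $|\eps|$ below a non-explicit threshold depending on $\Omega$, $g$ and $A$. In this regime solutions exist, and under~\eqref{g2} they converge to a multiple of $\varphi_1$ as $\eps\to0$ with $\delta/\eps$ convergent. They are log-concave if $\partial\Omega$ is of class $C^{2,\alpha}$ with positive principal curvatures. The same paper asks for lower bounds on the thresholds, and whether~\eqref{g2} implies uniqueness for $\eps,\delta>0$ \cite[Open Problems~1.3 and~1.4]{HN}.

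If $\eps>0$ is not small, or if $\Omega$ has corners, the absorption term may create a region where $u$ vanishes. When $g=g(x,s)$, we therefore call \emph{non-negative solution} any $u\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq0}
\Delta u+\lambda u=\delta\,g(x,u)\,\mathbf 1_{\{u>0\}}\ \text{ in }\Omega,\qquad u\ge0,\qquad u\not\equiv0.
\end{equation}
Such a function belongs to $C(\overline\Omega)\cap H^2_{loc}(\Omega)$, and it solves~\eqref{eq} exactly when it is positive in $\Omega$. It is called log-concave if $u((1-t)x+ty)\ge u(x)^{1-t}u(y)^t$ for all $x,y\in\Omega$ and $0<t<1$.

Our main result imposes no relation between $\eps$ and $\delta$.

\begin{theorem}\label{th1}
Assume~\eqref{g1} and~\eqref{g2}, and let $\delta>0$.
\begin{enumerate}
\item[(i)] A non-negative solution exists for every $\eps>0$. It is unique if $0<\eps<\lambda_2-\lambda_1$. In particular, \eqref{eq} has at most one solution in this range.
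\item[(ii)] If $\Omega$ is of class $C^{1,\alpha}$, there is $\eps_0>0$, depending only on $\Omega$, with the following property. If
\begin{equation}\label{osc}
g(x,s)\le Kg(y,s)\quad\text{for all }x,y\in\Omega\text{ and }s>0,
\end{equation}
and $0<\eps\le\eps_0/K$, then~\eqref{eq} has exactly one solution $u$, and
$$\Big|\frac{u}{a\varphi_1}-1\Big|\le\frac{K\eps}{2\eps_0}\ \text{ in }\Omega,\qquad\text{where }a:=\int_\Omega u\varphi_1.$$
\item[(iii)] Let $\Omega$ be any bounded convex domain, and assume that
\begin{equation}\label{g3}
H(x,t):=e^tg(x,e^{-t})\quad\text{is convex in }\Omega\times\R.
\end{equation}
Then a log-concave non-negative solution exists for every $\eps>0$. If $0<\eps<\lambda_2-\lambda_1$, every solution of~\eqref{eq} is log-concave, and more precisely
\begin{equation}\label{strong}
\nabla^2\log u\le-\frac{\pi^2}{D^2}\,I\quad\text{in }\Omega.
\end{equation}
\end{enumerate}
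\end{theorem}

All these assumptions on $g$ hold for finite sums $\sum_ia_i(x)s^{r_i}$, where $0\le r_i<1$ and the $a_i$ are log-convex, and positive and H\"older continuous in $\overline\Omega$. In a convex domain, $\lambda_2-\lambda_1\ge3\pi^2/D^2$ by~\cite{AC}, so part~(iii) covers the explicit interval $0<\eps<3\pi^2/D^2$.

The second result allows both signs of $\eps$ and a dependence on $\nabla u$, and it does not use~\eqref{g3}. The boundary may have flat parts and unbounded curvature.

\begin{theorem}\label{th2}
Let $\Omega$ be convex and of class $C^{1,\alpha}$. Let $g$ satisfy~\eqref{g1} and be of class $C^2$ in $\Omega\times(0,+\infty)\times\R^N$.
\begin{enumerate}
\item[(i)] Assume that the functions $(s\partial_s)^j\partial^\beta_{(x,p)}g$, $j+|\beta|\le2$, are bounded on bounded sets. For each $A\ge1$ there is $\eps_1>0$ such that all solutions of~\eqref{eq} are log-concave when $|\eps|\le\eps_1$ and~\eqref{comp} holds.
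\item[(ii)] Assume~\eqref{g2}, and that $|(s\partial_s)^j\partial_x^\beta g|\le Kg$ for $j+|\beta|\le2$. There is $\eps_1=\eps_1(\Omega,K)>0$ such that all solutions of~\eqref{eq} are log-concave when $|\eps|\le\eps_1$, for any $\delta\in\R$.
\end{enumerate}
\end{theorem}

The next statement marks the limits of these two theorems.

\begin{pro}\label{sharp}\
\begin{enumerate}
\item[(i)] For every $C^{1,\alpha}$ domain, every $\eps\ge\lambda_2-\lambda_1$ and every $\delta>0$, there is $g$ satisfying~\eqref{g1} and~\eqref{g2} for which~\eqref{eq} has infinitely many solutions.
\item[(ii)] Let $\Omega$ be a ball and $\delta>0$. If $g=g(s)$ satisfies~\eqref{g1}, \eqref{g2} and~\eqref{g3}, then~\eqref{eq} has a solution for every $0<\eps<\lambda_2-\lambda_1$. If $g\equiv1$, it has none for $\eps>\lambda_2-\lambda_1$.
\item[(iii)] Let $N\ge2$, and let $\Omega$ be a convex domain whose boundary contains a non-empty open piece of a hyperplane. There is a positive function $g=g(x)\in C^1(\overline\Omega)$ such that no solution of~\eqref{eq} with $\delta\ne0$ is log-concave.
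\item[(iv)] Let $\Omega\subset\R^2$ be a circular sector of angle $\pi/6$, and let $g\equiv1$ and $\delta<0$. For every $\eps<0$ close enough to $0$, the solution of~\eqref{eq} is not log-concave.
\end{enumerate}
\end{pro}

By~(iii), strict convexity cannot simply be deleted from the theorem of~\cite{HN}: a further assumption on $g$ has to replace it. By~(iv), Theorem~\ref{th2} fails for general convex domains, and the last assertion of Theorem~\ref{th1} has no counterpart for $\eps<0$.

\subsection*{Comments on the concavity results}

The log-concavity of $\varphi_1$ is due to Brascamp and Lieb~\cite{BL}, and its sharp quantitative form to Andrews and Clutterbuck~\cite{AC}. For $\Delta u+f(u)=0$, Lions~\cite{Li} and Korevaar~\cite{Ko} obtained log-concavity when both $f(s)/s$ and $f'(s)-f(s)/s$ are non-increasing. For $f(s)=\lambda s-\delta g(s)$ with $\delta>0$, the second condition is~\eqref{g3}, but the first one is reversed. The solutions are then unstable for the parabolic flow. We keep Lions' idea of alternating the heat semigroup with the reaction. We look for a fixed point of a single step of this scheme, and we remove the unstable direction by adjusting the amplitude.

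Apart from~\cite{HN}, the closest work is that of Gallo, Mosconi and Squassina~\cite{GMS}. In arbitrary bounded convex domains, they construct a power-concave solution of $-\Delta u=\sigma(u^q-u)$ for $\sigma>0$ and subcritical $q>1$, and a log-concave solution of $-\Delta u=u\log u^2$. They point out the obstacles met when $q<1$ and $\sigma<0$, which is the case $g(s)=s^q$ above. Uniqueness in convex domains has since been proved for the logarithmic equation, see e.g.~\cite{JSY}, and for the planar Lane--Emden equation~\cite{BCDT,CLPZZ}. Those proofs rely on the particular form of these two equations. For general nonlinearities, even stable solutions may have non-convex superlevel sets~\cite{Z}.

The proof of log-concavity in~\cite{HN} combines convergence in $C^2(\overline\Omega)$ with the positive curvature of $\partial\Omega$. Neither is available in Theorem~\ref{th2}. We deduce that theorem from the following stability property, which requires no sign or monotonicity condition.

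\begin{pro}\label{stab}
Let $\Omega$ be convex and of class $C^{1,\alpha}$. There are $\eta,R>0$, depending only on $\Omega$, such that the following holds. Let $F\in C^2(\Omega\times(0,1]\times\R^N)$ satisfy $|F|\le\eta$ everywhere, and
$$|(s\partial_s)^j\partial^\beta_{(x,p)}F(x,s,p)|\le\eta\quad\text{for }j+|\beta|\le2\text{ and }|p|\le R.$$
If $u\in H^1_0(\Omega)$ is positive, $\sup_\Omega u=1/2$ and $\Delta u+\lambda_1u=F(x,u,\nabla u)$ in $\Omega$, then $u$ is log-concave.
\end{pro}

Its proof uses the concavity function of Korevaar~\cite{Ko} and Caffarelli and Spruck~\cite{CS}. We apply it to a small modification of $-\log u$, and add a penalization which keeps the maximum points a fixed distance away from $\partial\Omega$.

\subsection*{Comments on existence, uniqueness and the anti-maximum principle}

For power nonlinearities, non-negative solutions have been obtained by variational methods, see~\cite{DHI} and the references therein. The purpose of our construction is that it preserves log-concavity. The use of $\lambda_2$ to order two solutions goes back to Ambrosetti and Prodi~\cite{AP}. Theorem~\ref{th1}(i) and Proposition~\ref{sharp}(i) together settle~\cite[Open Problem~1.4]{HN} for every $\eps>0$.

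Parts~(ii) and~(iii) of Theorem~\ref{th1} bear on~\cite[Open Problem~1.3]{HN}. In particular, one existence threshold $\eps_0(\Omega)$ serves for all $\delta>0$ and all $g=g(s)$ satisfying~\eqref{g1} and~\eqref{g2}. In that case~\eqref{comp} only serves to keep the amplitude $a$ away from $0$ and $+\infty$.

When $g=g(x)$ the equation is linear. In a smooth domain, the anti-maximum principle of Cl\'ement and Peletier~\cite{CP} gives a maximal interval $(\lambda_1,\lambda_g)\subset(\lambda_1,\lambda_2)$ on which the solution of $\Delta u+\lambda u=g$ is positive. If $\Omega$ and $\log g$ are convex, for instance if $g\equiv1$, Theorem~\ref{th1} shows that this solution is log-concave on the whole interval.

\subsection*{An open problem}

For $\eps\ge\lambda_2-\lambda_1$ we produce one log-concave non-negative solution, but we do not prove that all solutions of~\eqref{eq} are log-concave. The examples in Proposition~\ref{sharp}(i) are not required to satisfy~\eqref{g3}, so they leave the following question open.

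\begin{open}
Let $\Omega$ be convex and assume~\eqref{g1}, \eqref{g2} and~\eqref{g3}. Is every solution of~\eqref{eq} with $\eps\ge\lambda_2-\lambda_1$ log-concave?
\end{open}

\section{Stability of log-concavity: proofs of Proposition~\ref{stab} and Theorem~\ref{th2}}

We begin with three lemmas, which also serve for Theorem~\ref{th1}. If $\Omega$ is of class $C^{1,\alpha}$, then $\varphi_1\in C^{1,\alpha}(\overline\Omega)$, and $\nabla\varphi_1\ne0$ on $\partial\Omega$ by the Hopf--Oleinik lemma, which holds in such domains (see~\cite{AN}). Hence $\varphi_1$ is comparable to the distance to $\partial\Omega$.

\begin{lemma}\label{lin}
Let $\Omega$ be of class $C^{1,\alpha}$. There is $C_0=C_0(\Omega)$ such that, if $u\in H^1_0(\Omega)$, $f:=\Delta u+\lambda_1u\in L^\infty(\Omega)$ and $a:=\int_\Omega u\varphi_1$, then
$$\|u-a\varphi_1\|_{C^{1,\alpha}(\overline\Omega)}+\sup_\Omega\frac{|u-a\varphi_1|}{\varphi_1}\le C_0\|f\|_\infty.$$
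\end{lemma}

\begin{proof}
The function $\psi:=u-a\varphi_1$ is orthogonal to $\varphi_1$ and solves $\Delta\psi+\lambda_1\psi=f$. Thus $\|\psi\|_2\le\|f\|_2/(\lambda_2-\lambda_1)$. The global $L^\infty$ and $C^{1,\alpha}$ estimates \cite[Theorems~8.15, 8.33 and~8.34]{GT} bound the first term. The second is controlled by the first, since $\psi=0$ on $\partial\Omega$.
\end{proof}

\begin{lemma}\label{ac}
Let $\Omega$ be convex, let $V:\Omega\to[0,+\infty)$ be convex, and let $\mu\in\R$. If $u\in C^2(\Omega)\cap C(\overline\Omega)$ is positive in $\Omega$, vanishes on $\partial\Omega$ and solves $-\Delta u+Vu=\mu u$, then~\eqref{strong} holds. This applies in particular to $\varphi_1$.
\end{lemma}

\begin{proof}
Inequality~\eqref{strong} holds for the principal eigenfunction of $-\Delta+V$ when the domain is smooth and strictly convex and $V$ is convex and smooth up to the boundary \cite[Theorem~1.5]{AC}. Exhaust $\Omega$ by such domains $\Omega_n\Subset\Omega$. Choose smooth convex functions $V_n$ with $|V_n-V|\le1/n$ in $\overline{\Omega_n}$. Let $(\mu_n,\psi_n)$ be the principal eigenpairs, with $\|\psi_n\|_2=1$ and $\psi_n\ge0$ extended by zero.

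For $t>0$, the function $u_t:=(u-t)^+$ has compact support, and the equation gives $\int(|\nabla u_t|^2+Vu_t^2)\le\mu\int uu_t$. Using $u_t$ as a trial function and letting $t\to0$, we get $\limsup\mu_n\le\mu$. So $(\psi_n)$ is bounded in $H^1_0(\Omega)$, and Picone's identity gives
$$\int_\Omega u^2\Big|\nabla\frac{\psi_n}{u}\Big|^2=\int_\Omega\big(|\nabla\psi_n|^2+V\psi_n^2\big)-\mu\le\mu_n+\frac1n-\mu\le o(1).$$
A subsequence of $(\psi_n)$ therefore converges to $u/\|u\|_2$ in $L^2(\Omega)$ and almost everywhere. The concavity of $\log\psi_n+\pi^2|x|^2/(2D^2)$ passes to the limit.
\end{proof}

Testing~\eqref{eq} or~\eqref{eq0} with $\varphi_1$ gives
\begin{equation}\label{test}
\eps\int_\Omega u\varphi_1=\delta\int_{\{u>0\}}g(x,u,\nabla u)\,\varphi_1.
\end{equation}
Thus $\eps$ and $\delta$ have the same sign, and $\eps=0$ forces $u$ to be a multiple of $\varphi_1$.

\begin{lemma}\label{amp}
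Assume~\eqref{g2} and~\eqref{osc}. If $u$ solves~\eqref{eq0} for some $\eps,\delta\in\R$, and $M:=\max u$, then $|\delta|\,g(x,M)\le K|\eps|M$ for all $x\in\Omega$.
\end{lemma}

\begin{proof}
If $u(y)>0$, then $g(y,u(y))\ge u(y)g(y,M)/M\ge u(y)g(x,M)/(KM)$. Insert this in~\eqref{test}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stab}]
We use a parameter $\kappa$ with
$$0<\kappa\le\min\Big(\frac12,\frac1{8D^2},\frac1{16D}\Big).$$
It is fixed in the last step, together with $\eta$. The constants $C$, $C_1$ and $\Lambda$ below depend only on $\Omega$. In particular, they do not depend on $\kappa$ or $\eta$.

\medskip\noindent\emph{Step 1: a change of unknown.} Let $\phi:=\varphi_1/(2\|\varphi_1\|_\infty)$. Lemma~\ref{lin} and the normalization $\sup u=1/2$ give $\|u-\phi\|_{C^{1,\alpha}(\overline\Omega)}\le C\eta$. For small $\eta$, it follows that $\phi/2\le u\le2\phi$, and that $u+|\nabla u|$ lies between two positive constants. Set
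$$\rho:=-\frac{\log(1-\kappa u)}{\kappa},\qquad w:=-\log\rho.$$
Then $u\le\rho\le4u/3<1$, so $w>0$. Since $\nabla\rho=\nabla u/(1-\kappa u)$, there is $\Lambda\ge1$ such that
\begin{equation}\label{Lam}
\Lambda^{-1}\le\rho\,(1+|\nabla w|)\le\Lambda\quad\text{in }\Omega.
\end{equation}
We fix $R:=4\Lambda^3$, and note that $|\nabla u|\le R$.

From $\Delta\rho=\kappa|\nabla\rho|^2+e^{\kappa\rho}\Delta u$ we obtain
\begin{equation}\label{eqw}
\Delta w=(1-\kappa\rho)|\nabla w|^2+\lambda_1+B(x,w,\nabla w),
\end{equation}
where, for $v\ge0$ and $s:=e^{-v}$,
$$B(x,v,q):=\lambda_1\Big(\frac{e^{\kappa s}-1}{\kappa s}-1\Big)-\frac{e^{\kappa s}}{s}\,F\Big(x,\frac{1-e^{-\kappa s}}{\kappa},-se^{-\kappa s}q\Big).$$
Since $\partial_v=-s\partial_s$, the assumptions on $F$ and the chain rule give
\begin{equation}\label{B}
|\partial^\beta_{(x,v)}\partial_q^\gamma B|\le C\,s^{|\gamma|}\Big(\kappa s+\frac\eta s\Big)\quad\text{if }|\beta|+|\gamma|\le2\text{ and }s|q|\le R.
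\end{equation}

\medskip\noindent\emph{Step 2: the penalized concavity function.} Let $0<\sigma\le1/8$. For $x,y\in\Omega$ and $z:=(x+y)/2$, define
$$\zeta:=w(z)-\frac{w(x)+w(y)}2,\qquad Z(x,y):=\zeta+\kappa\rho(z)|x-y|^2-\sigma w(z).$$
We claim that $Z\le0$. Suppose that $\sup Z>0$.

The function $w+\log\phi$ is bounded and $\phi$ is log-concave, so $\zeta\le C$. On the set $\{Z\ge0\}$, we thus have $\sigma w(z)\le C+1$ and $w(x)+w(y)\le2w(z)+2$. This set is therefore compact in $\Omega\times\Omega$, and $Z$ has a positive maximum at some $(x,y)$. At this point, put
$$r:=\rho(z),\qquad q:=\nabla w(z),\qquad\ell:=|x-y|,\qquad t:=\frac{w(x)-w(y)}2,$$
$$m:=\kappa r\ell^2\le\frac18,\qquad\theta:=\sigma+m\le\frac14,\qquad b:=4\kappa r\,(x-y).$$
Then $|b|\le1/4$, and $Z>0$ implies $\zeta>-m$. The first-order conditions read
\begin{equation}\label{first}
\nabla w(x)=(1-\theta)q+b,\qquad\nabla w(y)=(1-\theta)q-b.
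\end{equation}
So $1+|\nabla w(x)|$ and $1+|\nabla w(y)|$ lie between $(1+|q|)/2$ and $2(1+|q|)$. By~\eqref{Lam},
\begin{equation}\label{rho}
\frac r{2\Lambda^2}\le\rho(x),\,\rho(y)\le2\Lambda^2r.
\end{equation}
The Laplacian of $h\mapsto Z(x+h,y+h)$ is non-positive at $h=0$. As $\Delta\rho=\rho(|\nabla w|^2-\Delta w)$, this means that
\begin{equation}\label{second}
(1-\theta)\Delta w(z)+m|q|^2-\frac{\Delta w(x)+\Delta w(y)}2\le0.
\end{equation}

\medskip\noindent\emph{Step 3: the maximum is far from the boundary.} Let $a_x,a_y,a_z\in[1/2,1]$ be the values of $1-\kappa\rho$ at $x,y,z$, and let $\bar a:=(a_x+a_y)/2$. Let $B_x,B_y,B_z$ be the values of $B(\cdot,w,\nabla w)$ at the same points. By~\eqref{eqw} and~\eqref{first}, inequality~\eqref{second} becomes $I_1+I_2\le0$, where
\begin{align*}
I_1&:=\big[m+(1-\theta)(\theta\bar a+a_z-\bar a)\big]|q|^2-(1-\theta)(a_x-a_y)\,q\cdot b-\bar a|b|^2,\\
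I_2&:=-\theta(\lambda_1+B_z)+B_z-\frac{B_x+B_y}2.
\end{align*}
We compare both terms with
$$E:=\theta+\kappa r(|\zeta|+t^2)=\sigma+\kappa r(\ell^2+|\zeta|+t^2)>0.$$

Since $\zeta>-m\ge-1/8$ and $2\kappa r\le1$, we have
$$a_z-\bar a=\kappa r(e^\zeta\cosh t-1)\ge\kappa r\Big(\zeta+\frac{t^2}4\Big)\ge\kappa r\Big(|\zeta|+\frac{t^2}4\Big)-m.$$
The square bracket in $I_1$ is thus at least $E/8$. Moreover $|a_x-a_y|\le C\kappa r|t|$ by~\eqref{rho}, while $r|q|\le\Lambda$ and $|b|=4\kappa r\ell$. Hence
$$I_1\ge\Big(\frac{|q|^2}8-C\Big)E.$$

Next, consider the convex hull of the three values of $(\cdot,w,\nabla w)$ at $x$, $y$ and $z$. At any point $(x',v',q')$ of this hull, $e^{-v'}$ obeys the bounds in~\eqref{rho} and $|q'|\le2\Lambda/r$. So $e^{-v'}|q'|\le R$, and~\eqref{B} applies. The midpoint of the values at $x$ and $y$ is $(z,w(z)-\zeta,(1-\theta)q)$. Let $B_*$ be the value of $B$ there. The mean value theorem and Taylor's formula give
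$$|B_z-B_*|\le C\Big(\kappa r+\frac\eta r\Big)(|\zeta|+\theta),\qquad\Big|B_*-\frac{B_x+B_y}2\Big|\le C\Big(\kappa r+\frac\eta r\Big)(\ell^2+t^2).$$
Also $|B_z|\le C(\kappa r+\eta/r)$, and $\theta+|\zeta|+\ell^2+t^2\le2E/(\kappa r)$. Therefore
$$|I_2|\le C\Big(1+\frac\eta{\kappa r^2}\Big)E.$$

We divide $I_1+I_2\le0$ by $E$ and use $1/r\le\Lambda(1+|q|)$. This gives
$$\frac1{r^2}\le C_1\Big(1+\frac\eta{\kappa r^2}\Big).$$
If $\eta\le\kappa/(2C_1)$, then $r^2\ge1/(2C_1)$. By~\eqref{rho}, the points $x$ and $y$ then belong to $S:=\{\phi\ge c_0\}$, for some $c_0>0$ depending only on $\Omega$. The set $S$ is a compact convex subset of $\Omega$.

\medskip\noindent\emph{Step 4: conclusion.} In a neighborhood of $S$, the $C^{0,\alpha}$ norm of $F(\cdot,u,\nabla u)$ is at most $C\eta$. The interior Schauder estimates give $\|u-\phi\|_{C^2(S)}\le C\eta$, and so $\|w+\log\phi\|_{C^2(S)}\le C(\eta+\kappa)$. By Lemma~\ref{ac}, we can fix $\kappa$ and then $\eta\le\kappa/(2C_1)$, depending only on $\Omega$, so that $\nabla^2w\ge\pi^2I/(2D^2)$ in $S$. Then
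$$Z(x,y)\le-\frac{\pi^2\ell^2}{16D^2}+\kappa\ell^2\le0,$$
a contradiction. This proves the claim.

Letting $\sigma\to0$, we find $\zeta\le0$ in $\Omega\times\Omega$, so $w$ is convex. Finally $\log u=G(w)$, where $G(v):=\log\big((1-e^{-\kappa s})/\kappa\big)$ with $s=e^{-v}$. The derivative $G'(v)=-\kappa s/(e^{\kappa s}-1)$ is negative and decreasing in $v$. Hence $\log u$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
We may assume $\eps\ne0$. Let $u$ solve~\eqref{eq} and let $M:=\max u$. Then $u/(2M)$ solves the equation of Proposition~\ref{stab} with
$$F(x,s,p):=\frac\delta{2M}\,g(x,2Ms,2Mp)-\eps s.$$

(i) It suffices to bound $M$ above and below by positive constants for small $|\eps|$, since all the required bounds on $F$ are then $O(|\eps|)$. By~\eqref{g1}, there are $s_0,C>0$ such that $g\ge2As$ for $s\le s_0$, and $g\le C+s/(2A)$ everywhere. With~\eqref{test} and~\eqref{comp}, the first inequality gives $M>s_0$, and the second gives $\int u\varphi_1\le2AC\|\varphi_1\|_1$. Lemma~\ref{lin} now yields $M\le C'+C'|\eps|(1+M)$, with $C'$ depending only on $\Omega$, $g$ and $A$. So $M$ is bounded for small $|\eps|$.

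(ii) Since $|\nabla_x\log g|\le\sqrt NK$ and $\Omega$ is convex, \eqref{osc} holds with the constant $K_1:=e^{\sqrt NKD}$. For $0<s\le1$, conditions~\eqref{g1} and~\eqref{g2} and Lemma~\ref{amp} give
$$\frac{|\delta|\,g(x,2Ms)}{2M}\le\frac{|\delta|\,g(x,2M)}{2M}\le\frac{|\delta|\,g(x,M)}M\le K_1|\eps|.$$
Proposition~\ref{stab} thus applies as soon as $(KK_1+1)|\eps|\le\eta$.
\end{proof}

\section{Proof of Theorem~\ref{th1}, parts (i)--(ii): existence, uniqueness and positivity}\label{sec3}

Let $P_t$ be the Dirichlet heat semigroup of $\Omega$, with kernel $p_t$. Bounded Lipschitz domains are intrinsically ultracontractive~\cite{DS}: for each $t>0$ there is $L_t>0$ such that
\begin{equation}\label{iu}
e^{-L_t}\varphi_1(x)\varphi_1(y)\le p_t(x,y)\le e^{L_t}\varphi_1(x)\varphi_1(y)\quad\text{in }\Omega\times\Omega.
\end{equation}
Fix $\eps,\delta>0$, and set $h(x,s):=\delta g(x,s)/s$ for $s>0$.

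\medskip\noindent\emph{Step 1: a discrete problem.} Let $0<\tau\le1$. We construct a bounded positive continuous function $u_\tau$ such that
\begin{equation}\label{disc}
u_\tau=e^{\lambda\tau}P_\tau\big(u_\tau\,e^{-\tau h(\cdot,u_\tau)}\big).
\end{equation}
Give $C(\Omega)$ the topology of locally uniform convergence, and consider the non-empty closed convex set
$$\mathcal K:=\{v\in C(\Omega):|v+\log\varphi_1|\le L_\tau\}.$$
For $v\in\mathcal K$, the function
$$\sigma\mapsto\int_\Omega\varphi_1\,e^{-v}\,e^{-\tau h(x,\sigma e^{-v})}$$
is continuous and strictly increasing in $(0,+\infty)$, with limits $0$ and $\int\varphi_1e^{-v}$. It takes the value $e^{-\eps\tau}\int\varphi_1e^{-v}$ at exactly one point $\sigma=\sigma(v)$. By dominated convergence and strict monotonicity, $\sigma(v)$ depends continuously on $v$. Define
\begin{equation}\label{T}
f_v:=\sigma(v)\,e^{-v}\,e^{-\tau h(\cdot,\sigma(v)e^{-v})},\qquad T(v):=-\log\frac{P_\tau f_v}{\int_\Omega\varphi_1f_v}.
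\end{equation}

The map $T$ is continuous, and $T(\mathcal K)\subset\mathcal K$ by~\eqref{iu}. By~\eqref{iu} at time $\tau/2$, each $e^{-T(v)}$ is the image under $P_{\tau/2}$ of a function bounded by $e^{L_{\tau/2}}\|\varphi_1\|_\infty$. The interior gradient estimates for the heat equation then show that $T(\mathcal K)$ is relatively compact. The Schauder--Tychonoff theorem provides a fixed point $v$.

Integrating $e^{-v}=P_\tau f_v/\int\varphi_1f_v$ against $\varphi_1$ gives $\int\varphi_1e^{-v}=e^{-\lambda_1\tau}$. The choice of $\sigma(v)$ then gives $\int\varphi_1f_v=\sigma(v)e^{-\lambda\tau}$. Hence $u_\tau:=\sigma(v)e^{-v}$ satisfies~\eqref{disc}.

\medskip\noindent\emph{Step 2: bounds independent of $\tau$.} Set
$$\xi_\tau:=u_\tau\,\frac{1-e^{-\tau h(\cdot,u_\tau)}}\tau,\qquad\text{so that}\quad0\le\xi_\tau\le\delta g(\cdot,u_\tau).$$
Equation~\eqref{disc} reads $u_\tau=e^{\lambda\tau}P_\tau(u_\tau-\tau\xi_\tau)$, that is,
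\begin{equation}\label{spec}
\frac{e^{(\lambda_k-\lambda)\tau}-1}\tau\int_\Omega u_\tau\varphi_k=-\int_\Omega\xi_\tau\varphi_k\quad\text{for all }k\ge1.
\end{equation}
Let $m_\tau:=\int u_\tau\varphi_1$ and $\eps_\tau:=(1-e^{-\eps\tau})/\tau$. The case $k=1$ is
\begin{equation}\label{k1}
\eps_\tau m_\tau=\int_\Omega\xi_\tau\varphi_1.
\end{equation}
Since $\delta g(x,s)\le C+\eps s/2$ and $\eps_\tau\to\eps$, the numbers $m_\tau$ stay bounded as $\tau\to0$.

We iterate the inequality $u_\tau\le e^{\lambda\tau}P_\tau u_\tau$ up to a time $t\in[1,2]$ which is a multiple of $\tau$. With~\eqref{iu}, this gives
\begin{equation}\label{sup}
u_\tau\le e^{\lambda t}P_{t-1}P_1u_\tau\le e^{2\lambda+L_1}m_\tau\,\varphi_1.
\end{equation}
Thus $u_\tau$ and $\xi_\tau$ stay bounded in $L^\infty(\Omega)$. If $\lambda_k\ge2\lambda$, the first factor in~\eqref{spec} is at least $\lambda_k/2$. It follows that $u_\tau$ also stays bounded in $H^1_0(\Omega)$.

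Finally, choose $s_0>0$ such that $h\ge2\eps$ for $s\le s_0$. If $\|u_\tau\|_\infty\le s_0$, then $\xi_\tau>\eps_\tau u_\tau$ in $\Omega$, which contradicts~\eqref{k1}. So $\|u_\tau\|_\infty>s_0$, and by~\eqref{sup} the numbers $m_\tau$ stay away from $0$.

\medskip\noindent\emph{Step 3: the limit $\tau\to0$.} Along a sequence, $u_\tau\to u$ weakly in $H^1_0(\Omega)$ and almost everywhere, and $\xi_\tau\to\xi$ weakly-$*$ in $L^\infty(\Omega)$. We have $u\ge0$ and $\int u\varphi_1>0$. Passing to the limit in~\eqref{spec} gives $\Delta u+\lambda u=\xi$.

Almost everywhere in $\{u>0\}$, we have $\xi_\tau\to\delta g(\cdot,u)$, so $\xi=\delta g(\cdot,u)$ there. Since $u\in H^2_{loc}(\Omega)$, we have $\Delta u=0$ almost everywhere in $\{u=0\}$, so $\xi=0$ there. Hence $u$ solves~\eqref{eq0}.

\medskip\noindent\emph{Step 4: uniqueness.} Assume $\lambda<\lambda_2$, and let $Q(\psi):=\int(|\nabla\psi|^2-\lambda\psi^2)$. For $\psi_1,\psi_2\in H^1_0(\Omega)$,
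\begin{equation}\label{minmax}
\psi_1\psi_2=0,\quad Q(\psi_1)\le0,\quad Q(\psi_2)\le0\qquad\Longrightarrow\qquad\psi_1=0\ \text{ or }\ \psi_2=0.
\end{equation}
Otherwise $Q$ would be non-positive on a two-dimensional space, and the min-max principle would give $\lambda_2\le\lambda$.

Let $u$ and $v$ solve~\eqref{eq0}. The function $s\mapsto g(x,s)\mathbf 1_{\{s>0\}}$ is non-decreasing. Testing the difference of the equations with $(u-v)^\pm$ therefore gives $Q((u-v)^\pm)\le0$. By~\eqref{minmax} we may assume $u\ge v$, and then $Q(u-v)\le0$.

Testing each equation with the other solution and subtracting, we get
$$\int_{\{v>0\}}uv\,\big(h(x,v)-h(x,u)\big)=0.$$
By~\eqref{g2}, $u=v$ in $\{v>0\}$, that is, $v(u-v)=0$. Since $Q(v)=-\delta\int g(x,v)v\le0$ and $v\not\equiv0$, a second use of~\eqref{minmax} gives $u=v$. This proves part~(i).

\medskip\noindent\emph{Step 5: positivity.} Let $\Omega$ be of class $C^{1,\alpha}$, and set
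$$\eps_0:=\min\Big(\frac{\lambda_2-\lambda_1}2,\frac1{4C_0\|\varphi_1\|_\infty}\Big).$$
Assume~\eqref{osc}, which forces $K\ge1$, and let $0<\eps\le\eps_0/K$. Let $u$ be the unique non-negative solution, and let $M:=\max u$. By Lemma~\ref{amp}, both $\delta g(x,u)\mathbf 1_{\{u>0\}}$ and $\eps u$ take their values in $[0,K\eps M]$. So $|\Delta u+\lambda_1u|\le K\eps M$, and Lemma~\ref{lin} gives
$$|u-a\varphi_1|\le C_0K\eps M\varphi_1.$$
In particular $M\le a\|\varphi_1\|_\infty+M/4$, whence $M\le2a\|\varphi_1\|_\infty$. Therefore
$$|u-a\varphi_1|\le\frac{K\eps}{2\eps_0}\,a\varphi_1\le\frac{a\varphi_1}2.$$
Thus $u>0$ in $\Omega$, and part~(ii) follows.\qed

\section{Proof of Theorem~\ref{th1}, part (iii): log-concavity}

Let $\Omega$ be convex and assume~\eqref{g3}. By~\cite{BL}, $P_\tau$ maps bounded log-concave functions on $\Omega$ to log-concave functions. In Step~1 of Section~\ref{sec3}, replace $\mathcal K$ by
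$$\mathcal K_c:=\{v\in\mathcal K:v\text{ is convex}\}.$$
This set is closed and convex, and it contains $-\log\varphi_1$. Let $v\in\mathcal K_c$ and $\tilde v:=v-\log\sigma(v)$. By~\eqref{T},
$$-\log f_v(x)=\tilde v(x)+\tau\delta H(x,\tilde v(x)).$$
The function $H$ is convex, and it is increasing in its second variable by~\eqref{g2}. Hence $f_v$ is log-concave, and so is $P_\tau f_v$. This shows that $T(\mathcal K_c)\subset\mathcal K_c$. The fixed point can thus be taken in $\mathcal K_c$, and then each $u_\tau$ is log-concave.

The limit $u$ obtained in Step~3 satisfies $u((x+y)/2)^2\ge u(x)u(y)$ for almost every $(x,y)\in\Omega\times\Omega$. Since $u$ is continuous, it is log-concave. This proves the first assertion, for every $\eps>0$.

Now let $0<\eps<\lambda_2-\lambda_1$. By part~(i), any solution of~\eqref{eq} coincides with this function $u$, and is therefore log-concave. It solves $-\Delta u+Vu=\lambda u$, where $V(x):=\delta H(x,-\log u(x))$ is non-negative and convex. Lemma~\ref{ac} gives~\eqref{strong}.\qed

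\section{Optimality: proof of Proposition~\ref{sharp}}

\emph{Proof of part (i).} Let $\psi\in H^1_0(\Omega)$ solve $-\Delta\psi=1$. The functions $\psi$ and $\varphi_2$ belong to $C^1(\overline\Omega)$ and vanish on $\partial\Omega$, so $\psi+|\varphi_2|\le C\varphi_1$. We can thus fix $t>0$ so small that
$$f:=(\lambda_2-\lambda_1)\varphi_1+t(1-\lambda_2\psi)\ge t\quad\text{in }\overline\Omega,$$
and that the functions $u_\mu:=\varphi_1-t\psi+\mu\varphi_2$, $|\mu|\le t$, lie between $\varphi_1/2$ and $2\varphi_1$. All of them satisfy $\Delta u_\mu+\lambda_2u_\mu=f$. They therefore solve~\eqref{eq} with
$$g(x,s):=\delta^{-1}\big(f(x)+(\lambda-\lambda_2)\min(s,2\|\varphi_1\|_\infty)\big).$$
Since $\lambda\ge\lambda_2$, this function satisfies~\eqref{g1} and~\eqref{g2}.

\medskip\noindent\emph{Proof of part (ii).} We may assume that $\Omega$ is the unit ball. Let $0<\eps<\lambda_2-\lambda_1$. The non-negative solution $u$ is log-concave, and it is radial by uniqueness. So $\{u>0\}$ is a ball centered at $0$. If this ball were smaller than $\Omega$, small translates of $u$ would be other non-negative solutions. Hence $u>0$ in $\Omega$.

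Next let $g\equiv1$, and suppose that~\eqref{eq} has a solution. Averaging it over the orthogonal group gives a radial solution. This has the form $\delta\lambda^{-1}(1-cJ(\sqrt\lambda\,|x|))$, where
$$J''+\frac{N-1}tJ'+J=0,\qquad J(0)=1,\qquad J'(0)=0.$$
The quantity $J^2+J'^2$ is non-increasing. Hence $|J|\le1$, and $J$ attains its global minimum at the first positive zero of $J'$, which is $\sqrt{\lambda_2}$. The boundary condition and the positivity say that $cJ(\sqrt\lambda)=1$ and that $cJ<1$ on $[0,\sqrt\lambda)$. Thus $|c|\ge1$ and $c<1$, so $c<0$. It follows that $J>J(\sqrt\lambda)$ on $[0,\sqrt\lambda)$, which forces $\lambda\le\lambda_2$.

\medskip\noindent\emph{Proof of part (iii).} Choose coordinates in which $\Omega$ coincides with $\{x_N>0\}$ near two distinct points $x^+,x^-\in\{x_N=0\}$. Let $\omega(t):=\log\log(1/|t|)$, and define
$$\psi_0(x):=\chi(x)\,(3x_1^2x_N-x_N^3)\,\omega(|x|),\qquad\psi(x):=\psi_0(x-x^+)-\psi_0(x-x^-).$$
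Here $\chi$ is a smooth cut-off function equal to $1$ near $0$. Its support is so small that the two terms of $\psi$ have disjoint supports and $\psi=0$ on $\partial\Omega$.

The cubic polynomial above is harmonic. The derivatives of $\omega(|x|)$ of order $j=1,2,3$ are $o(|x|^{-j})$ as $x\to0$. Hence $\psi\in C^2(\R^N)$ and $\Delta\psi\in C^1(\R^N)$. We take $g:=c+\Delta\psi$, with a constant $c>\|\Delta\psi\|_\infty$.

Let $u$ solve~\eqref{eq} with $\delta\ne0$. The function $v:=u-\delta\psi$ vanishes on $\partial\Omega$ and solves $\Delta v+\lambda v=\delta(c-\lambda\psi)$. The right-hand side is of class $C^2$, so $v$ is of class $C^3$ up to the boundary near $x^\pm$. Let $x^*:=x^+$ if $\delta>0$ and $x^*:=x^-$ if $\delta<0$, and let $e_1:=(1,0,\dots,0)$. For small $|t|$,
$$0\le k(t):=\partial_{x_N}u(x^*+te_1)=k_0(t)+3|\delta|\,t^2\omega(t),\qquad\text{with }k_0\in C^2.$$

Suppose that $u$ is log-concave. Dividing $u$ by $x_N$ and letting $x_N\to0$, we get $k(t)k(-t)\le k(0)^2$. If $k(0)>0$, then
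$$k(t)k(-t)\ge k(0)^2-Ct^2+3|\delta|\,k(0)\,t^2\omega(t)>k(0)^2$$
for small $t\ne0$, because $\omega(t)\to+\infty$. If $k(0)=0$, then $k_0'(0)=0$ since $k\ge0$. In that case $k(\pm t)\ge t^2(3|\delta|\omega(t)-C)>0$ for small $t\ne0$. Both cases give a contradiction.

\medskip\noindent\emph{Proof of part (iv).} By scaling, we may take $\delta=-1$ and $\Omega=\{0<r<1,\ |\vartheta|<\pi/12\}$ in polar coordinates. Then $\varphi_1$ is a positive multiple of $J_6(\sqrt{\lambda_1}\,r)\cos6\vartheta$, where $J_6$ is the Bessel function. For $-\lambda_1<\eps<0$, the solution is
$$u=\frac{\|\varphi_1\|_1}{|\eps|}\,\varphi_1+v,\qquad\text{where}\quad-\Delta v=\lambda v+1-\|\varphi_1\|_1\,\varphi_1,\quad\int_\Omega v\varphi_1=0.$$
By orthogonality to $\varphi_1$, the function $v$ is bounded in $L^2(\Omega)$ uniformly in $\eps$, and hence in $L^\infty(\Omega)$. All constants below are independent of $\eps$.

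For $j=2,4$, the function
$$q_j:=\frac{r^j}{j^2}\Big(\frac{\cos j\vartheta}{\cos(j\pi/12)}-1\Big)$$
is non-negative in $\overline\Omega$, vanishes on the two straight sides and satisfies $-\Delta q_j=r^{j-2}$. The maximum principle gives $|v|\le Cq_2$, and so $|\Delta(v-q_2)|\le Cr^2$. A second comparison, with a multiple of $q_4+r^4\cos4\vartheta$, gives $|v-q_2|\le Cr^4$. On the axis $\vartheta=0$ we thus have
$$u(r,0)=\Big(\frac{c_1}{|\eps|}\,r^6+c_2r^2\Big)\big(1+O(r^2)\big),\qquad c_1,c_2>0.$$
Let $r_\eps:=(c_2|\eps|/c_1)^{1/4}$. For each $t>0$, we get $u(r_\eps t,0)/(c_2r_\eps^2)\to t^2+t^6$ as $\eps\to0^-$. If $u$ were log-concave along a sequence $\eps\to0^-$, this limit would be log-concave. But
$$\big(\log(t^2+t^6)\big)''=\frac{2(3t^4-1)(1-t^4)}{t^2(1+t^4)^2}>0\qquad\text{for }\frac13<t^4<1.$$
This completes the proof.\qed

\end{document}
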